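\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}

\title{Truly subquadratic computation of all eccentricities\\ on partial cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial cubes are the isometric subgraphs of hypercubes. They include median graphs, region graphs of hyperplane arrangements and graphs of linear extensions of posets. Berg\'e, Ducoffe and Habib computed all eccentricities of a median graph in quasilinear time, and proposed partial cubes as a further target. We break the quadratic barrier on this whole class: a combinatorial Las Vegas algorithm computes all eccentricities of any $n$-vertex partial cube, hence its diameter and radius, in expected time $O(n^{1.999})$. It accepts additive vertex weights, and it assumes no bound on the degree or on any dimension parameter.

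The proof has two ingredients. The first is a structural inequality which bounds the number of cells cut out by a random set of $\Theta$-classes. The second is an exact inclusion--exclusion decomposition of the distance matrix, in which each branch samples the $\Theta$-classes with its own probabilities.
\end{abstract}

\section{Overview of the contributions: context and ideas}\label{sec:intro}

A graph is a \emph{partial cube} if its vertices can be labeled with binary vectors so that the distance between two vertices equals the Hamming distance between their labels. These graphs go back to Graham and Pollak~\cite{GrPo71}. They were characterized by Djokovi\'c~\cite{Dj73} and Winkler~\cite{Wi84}, and they form one of the central classes of metric graph theory. Median and almost-median graphs~\cite{Br07}, tope graphs of oriented matroids, graphs of antimatroids, graphs of linear extensions and benzenoids are all partial cubes; see~\cite{Ep11,EpFaOv08}. Each coordinate of the labeling defines a cut of the graph, called a \emph{$\Theta$-class}.

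A partial cube with $n$ vertices has $m\le n\log_2 n$ edges. Sparsity alone is not enough to compute the diameter quickly: under the Strong Exponential Time Hypothesis (SETH), no algorithm does so on general graphs in time $O(m^{2-\varepsilon})$ with $\varepsilon>0$~\cite{RoWi13}. Truly subquadratic algorithms are known for planar graphs~\cite{Ca19}, for minor-free graphs~\cite{DuHaVi20}, and for sparse graphs of bounded distance VC-dimension~\cite{Ch25}. These results do not cover partial cubes, since a hypercube already has distance VC-dimension at least $\log_2 n$.

Among partial cubes, progress has concentrated on median graphs. B\'en\'eteau {\em et al.}~\cite{BeChChVa20} compute their median set and Wiener index in linear time. Berg\'e, Ducoffe and Habib compute all their eccentricities, first in time $\tO(n^{1.6408})$~\cite{BeDuHa22} and then in time $O(n\log^4 n)$~\cite{BeDuHa24}. Here $\tO$ hides factors polylogarithmic in $n$. The latter paper names partial cubes as a direction for further work, and points out that its own arguments use convexity properties which fail there. Indeed, in a hexagon the two sides of a $\Theta$-class are not gated and their boundaries are disconnected. As far as we know, no truly subquadratic algorithm was available for the diameter of partial cubes. The reference bound is $O(n^2)$, obtained by computing all distances~\cite{Ep11,EpFa08}.

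\textbf{Our contributions}. We study the weighted problem of~\cite{BeDuHa24}, on arbitrary partial cubes. With zero weights it asks for the usual eccentricities, whose maximum is the diameter and whose minimum is the radius.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Eccentricities}\\
\textbf{Input:} A partial cube $G=(V,E)$, given by adjacency lists, and weights $\omega:V\to\mathbb{N}$.\\
\textbf{Output:} The value $\ecc(u)=\max_{v\in V}\,(d(u,v)+\omega(v))$ for every $u\in V$.
\end{minipage}}
\medskip

\begin{restatable}{theorem}{mainEcc}\label{th:main}
A combinatorial Las Vegas algorithm computes all weighted eccentricities of any $n$-vertex partial cube in expected time $O(n^{1.999})$.
\end{restatable}

The exponent is far from the one known for median graphs. Its significance is that it is an absolute constant below $2$, valid on the entire class. Within the same time we can count the vertices in one ball of prescribed radius around each vertex (Theorem~\ref{th:count}). We also obtain a subquadratic algorithm for the center problem with multiplicative weights (Corollary~\ref{co:center}).

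Under SETH, ``isometric'' cannot be weakened to ``induced'' in Theorem~\ref{th:main}. Subdivide once every edge of a connected graph, and map each original vertex $v$ to $\{v\}$ and the middle of each edge $uv$ to $\{u,v\}$. This gives an induced subgraph of a hypercube. With weight $1$ on the original vertices and $0$ elsewhere, an original vertex of eccentricity $k$ has weighted eccentricity $2k+1$.

Our second result explains what isometry provides. For a set $I$ of coordinates, let $f(I)$ be the number of distinct restrictions of the vertex labels to $I$. Equivalently, $f(I)$ is the number of \emph{cells} left when the $\Theta$-classes of $I$ are deleted.

\begin{restatable}{theorem}{mainCells}\label{th:cells}
Let $G$ be a partial cube with $n$ vertices, and let $a>1$. Let $I$ contain each coordinate $i$ independently with probability $p_i\in[0,1]$, and put $\Lambda=\sum_i p_i^{\,a}$. Then
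\[
\Ex f(I)\ \le\ n^{1-\frac{1}{2a}}\;e^{\frac{\Lambda}{2a}} .
\]
\end{restatable}

General sets of binary vectors obey no such bound. For instance, take $n$ random vectors with $\lceil\log^2 n\rceil$ coordinates, $p_i=10/\log n$ and $a=3$. Then $\Lambda$ tends to $0$, and yet $I$ separates almost all the vectors. Theorem~\ref{th:cells} is proved in Section~\ref{sec:cells}.

The algorithm is described in Sections~\ref{sec:decomposition} and~\ref{sec:algo}. We go through the coordinates one by one and sample some of them. A sampled coordinate splits the current cells. For a coordinate which is not sampled, we \emph{predict} that each vertex has the majority value of its cell. Suppose that no coordinate is predicted wrongly for both $u$ and $v$. Then, once the cells of $u$ and $v$ are fixed, $d(u,v)$ is a function of $u$ plus a function of $v$. Such pairs can be treated in bulk, and Theorem~\ref{th:cells} shows that there are few cells.

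The difficulty is that common errors may be frequent. We correct them exactly: each coordinate opens a new branch of the computation, restricted to the vertices for which it was predicted wrongly. These vertices may behave very differently from typical ones, so each branch chooses its own sampling probabilities. Sampling more often reduces the work in the new branches, but creates more cells. A single potential function shows that both costs can be kept subquadratic.

The algorithm needs the $\Theta$-classes, and the algorithm of Eppstein~\cite{Ep11} takes quadratic time to find them. To keep the paper self-contained, Section~\ref{sec:classes} gives a preprocessing which is fast enough.

Several ingredients have classical origins. Lemma~\ref{le:facets} is known in learning theory, in terms of teaching sets~\cite{DoFaSiZi14}. Estimating the probability that a cell survives subsampling is in the spirit of Clarkson and Shor~\cite{ClSh89}. Majority prediction is the halving algorithm~\cite{Li88}, and inclusion--exclusion over common elements is a standard way to count disjoint pairs of small sets~\cite{BjHuKaKo09}. The preprocessing adapts the slices of~\cite{BeDuHa24} and the labeled BFS of~\cite{Ep11}.

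\textbf{Perspectives}. We know no superlinear conditional lower bound, so a quasilinear-time algorithm for partial cubes remains possible. A deterministic subquadratic algorithm would also be of interest. Finally, our proof does not apply to non-bipartite graphs, such as the pseudo-median graphs also mentioned in~\cite{BeDuHa24}. It is natural to ask whether Theorems~\ref{th:main} and~\ref{th:cells} have analogues for all graphs which embed isometrically into $\ell_1$.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, undirected and connected, and we assume $n\ge2$. We write $[j]=\{1,\ldots,j\}$, and $\log$ is the natural logarithm. We use the word RAM model, and each weight fits in a constant number of words.

\subsection{Partial cubes and $\Theta$-classes}

We identify the vertices of a partial cube $G=(V,E)$ with their labels in $\{0,1\}^q$, where no coordinate is constant. Thus
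\[
d(u,v)=\sum_{i=1}^q|u_i-v_i| ,
\]
and a shortest path changes each coordinate at most once. The \emph{$\Theta$-class} $E_i$ is the set of edges which change coordinate $i$. It \emph{separates} $u$ from $v$ if $u_i\ne v_i$. Its two \emph{halfspaces} are $\{u:u_i=0\}$ and $\{u:u_i=1\}$. A set of vertices is \emph{convex} if it contains every shortest path between two of its members. The following facts are standard.

\begin{lemma}[\cite{Dj73,Ep11,Wi84}]\label{le:basic}
A partial cube satisfies $q\le n-1$ and $m\le n\log_2 n$. For $uv\in E_i$, the halfspaces of $E_i$ are $\{x:d(x,u)<d(x,v)\}$ and $\{x:d(x,v)<d(x,u)\}$, and both are convex. A nonempty convex set induces a partial cube, whose $\Theta$-classes are the nonempty restrictions of those of $G$.
\end{lemma}

Writing down all labels may take quadratic time, so we access them implicitly. The next lemma is proved in Section~\ref{sec:classes}, independently of the rest of the paper.

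\begin{restatable}{lemma}{leClasses}\label{le:classes}
Given a partial cube, one can compute in expected time $\tO(n)$ the $\Theta$-class of every edge, and a structure which returns any coordinate of any vertex in time $O(\log n)$.
\end{restatable}

It yields a simple distance oracle.

\begin{lemma}\label{le:oracle}
For any integer $1\le\rho\le n$, after a further preprocessing in time $\tO(n^2/\rho)$, any distance can be retrieved in time $\tO(\rho)$.
\end{lemma}
\begin{proof}
Walk around a spanning tree, using each of its edges twice, and cut this walk into $O(n/\rho)$ subwalks with at most $\rho$ edges. Run a BFS from the first vertex of each subwalk. To find $d(u,v)$, take a subwalk containing $u$, read the distance from its first vertex to $v$, and follow the subwalk until $u$. A step from $x$ to $y$ along an edge of $E_i$ changes the distance to $v$ by $|y_i-v_i|-|x_i-v_i|$.
\end{proof}

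\subsection{Cells and facets}

\begin{definition}[Cells and facets]
For $I\subseteq[q]$, an \emph{$I$-cell} is a maximal set of vertices which agree on all coordinates of $I$. The number of $I$-cells is $f(I)$. A coordinate $i\in I$ is a \emph{facet} of an $I$-cell $C$ if some $I$-cell differs from $C$ on $i$ and agrees with $C$ on $I\setminus\{i\}$. The set of facets of $C$ is denoted by $N_I(C)$.
\end{definition}

When $i$ is removed from $I$, the cells having $i$ as a facet merge in pairs, and the other cells do not change. Hence, for $i\in I$,
\begin{equation}\label{eq:facets}
2\bigl(f(I)-f(I\setminus\{i\})\bigr)=\bigl|\{C: C\text{ is an $I$-cell and }i\in N_I(C)\}\bigr| .
\end{equation}
Isometry implies that a cell is determined by its facets.

\begin{lemma}\label{le:facets}
Every $I$-cell $C$ is convex. If $N_I(C)\subseteq I'\subseteq I$, then $C$ is also an $I'$-cell.
\end{lemma}
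\begin{proof}
A cell is an intersection of halfspaces, so it is convex. Let $u\in C$ and $v\notin C$. On a shortest path from $u$ to $v$, consider the first edge which changes a coordinate $i\in I$. This edge starts in $C$, so $i\in N_I(C)\subseteq I'$. The path changes coordinate $i$ only once, so $u_i\ne v_i$. Thus $v$ is not in the $I'$-cell of $u$.
\end{proof}

\section{Counting the cells of a random set of $\Theta$-classes}\label{sec:cells}

We lower the sampling probabilities continuously. If the number of cells decreases slowly at some moment, then a typical cell has few facets. By Lemma~\ref{le:facets}, many cells then survive much sparser sampling. But a sparse sample cannot define many cells. So the number of cells has to decrease at a definite rate.

\mainCells*
\begin{proof}
If $\Lambda\ge\log n$, the bound is at least $n$ and there is nothing to prove. Assume $\Lambda<\log n$. Coordinates with $p_i=0$ are never sampled, and we leave them out of all sets and sums below. Put $w_i=\log(1/p_i)$ and $w(N)=\sum_{i\in N}w_i$. For $t\in[0,a]$, let $I_t$ contain each coordinate $i$ independently with probability $p_i^{\,t}$, and define
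\[
\varphi(t)=\Ex f(I_t),\qquad \ell(t)=\log\varphi(t).
\]
We want to bound $\ell(1)$. We have $\ell(0)\le\log n$. We also have $\ell(a)\le\Lambda$, because
\[
\varphi(a)\le\Ex\,2^{|I_a|}=\prod_i(1+p_i^{\,a})\le e^{\Lambda}.
\]

The expectation $\varphi(t)$ is multilinear in the numbers $p_i^{\,t}$. By the chain rule and Equation~\eqref{eq:facets},
\begin{equation}\label{eq:derivative}
-\varphi'(t)=\sum_i w_i\,p_i^{\,t}\;\Ex\bigl[f(I_t\cup\{i\})-f(I_t\setminus\{i\})\bigr]
=\frac12\,\Ex\sum_{C}w(N_{I_t}(C)),
\end{equation}
where $C$ ranges over the $I_t$-cells.

Fix $t<a$. We can generate $I_a$ from $I_t$ by keeping each $i\in I_t$ independently with probability $p_i^{\,a-t}$. By Lemma~\ref{le:facets}, an $I_t$-cell whose facets are all kept is an $I_a$-cell. Therefore
\[
\varphi(a)\ge\Ex\sum_C\exp\bigl(-(a-t)\,w(N_{I_t}(C))\bigr).
\]
Give the mass $\Pr[I_t=I]/\varphi(t)$ to each pair $(I,C)$ in which $C$ is an $I$-cell. This is a probability distribution, under which $w(N_I(C))$ has mean $-2\ell'(t)$ by~\eqref{eq:derivative}. Jensen's inequality gives $\varphi(a)\ge\varphi(t)\exp(2(a-t)\ell'(t))$, and so
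\[
\ell(t)-\Lambda+2(a-t)\,\ell'(t)\le0 .
\]
This says that $(\ell(t)-\Lambda)/\sqrt{a-t}$ is nonincreasing on $[0,a)$. Comparing $t=1$ with $t=0$,
\[
\ell(1)-\Lambda\le\sqrt{1-\tfrac1a}\;(\log n-\Lambda)\le\bigl(1-\tfrac1{2a}\bigr)(\log n-\Lambda).\qedhere
\]
\end{proof}

\section{Decomposition of the distance matrix}\label{sec:decomposition}

Put $h=\min\{q,\lceil n^{0.06}\rceil\}$, and number the $\Theta$-classes by nonincreasing number of edges. The coordinates $1,\ldots,h$ are \emph{heavy} and the others are \emph{light}. A light class has at most $m/n^{0.06}$ edges. This section deals with the heavy coordinates.

\subsection{States and predictions}

A state describes one branch of the computation. It records the sampling probabilities chosen so far, and the coordinates at which the branch was restricted to the wrongly predicted vertices.

\begin{definition}[States and samples]
A \emph{state} of \emph{depth} $j\in\{0,\ldots,h\}$ is a tuple $\sigma=(p_1,\ldots,p_j;T)$, with all $p_i\in(0,1)$ and $T\subseteq[j]$. A \emph{sample} for $\sigma$ is a set $I\subseteq[j]\setminus T$. A \emph{random sample} contains each $i\in[j]\setminus T$ independently with probability $p_i$.
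\end{definition}

\begin{definition}[Groups and predictions]\label{def:groups}
Let $I$ be a sample for $\sigma$. We start with a single \emph{group} $V$, and perform the following step for $i=1,\ldots,j$. In each group $g$, take the majority value of coordinate $i$, with ties resolved in favor of $0$. Let $g^-$ be the set of vertices of $g$ having the other value.
\begin{itemize}
\item If $i\in I$, set $\hat u_i=u_i$ for all $u\in g$, and split $g$ into $g^-$ and $g\setminus g^-$.
\item If $i\notin I$, set $\hat u_i$ to the majority value for all $u\in g$. Keep $g$ unchanged if $i\notin T$, and replace it by $g^-$ if $i\in T$.
\end{itemize}
Empty groups are discarded. The bits $\hat u_i$ are the \emph{predictions}. The final groups are the \emph{groups of $(\sigma,I)$}, and their vertices are the \emph{survivors}.
\end{definition}

With a table of the heavy coordinates, this process takes time $O(nh)$. The groups of $(\sigma,I)$ are the nonempty intersections of the set of survivors with the $I$-cells. Two vertices in the same group have the same predictions. Each step in $T$ discards at least half of the remaining vertices, so $|T|\le\log_2n$ if there is a survivor.

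\begin{definition}[State trees]
A \emph{state tree} is a rooted tree of states whose root has depth $0$. Each internal node $\sigma=(p_1,\ldots,p_j;T)$ has two children,
\[
\sigma^0=(p_1,\ldots,p_j,p;\,T)\qquad\text{and}\qquad\sigma^1=(p_1,\ldots,p_j,p;\,T\cup\{j+1\}),
\]
where $p$ may depend on $\sigma$.
\end{definition}

\subsection{An exact expansion}

Fix a state tree. Draw two independent uniform \emph{seeds} $r,r'\in[0,1]^h$, one for the rows of the distance matrix and one for its columns. For a state $\sigma$ of depth $j$, let
\[
I_\sigma=\{i\le j:r_i<p_i\},\qquad I'_\sigma=\{i\le j:r'_i<p_i\}.
\]
We call $\sigma$ \emph{active} if both sets avoid $T$. This happens with probability
\[
\pi_\sigma=\prod_{i\in T}(1-p_i)^2 .
\]
The parent of an active state is active. Conditionally on $\sigma$ being active, $I_\sigma$ and $I'_\sigma$ are independent random samples for $\sigma$. We denote their sets of survivors by $A_\sigma$ and $B_\sigma$. For $(u,v)\in A_\sigma\times B_\sigma$, the predictions $\hat u_i$ always refer to $I_\sigma$, and the predictions $\hat v_i$ to $I'_\sigma$.

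For such a pair and $i\le j$, define the \emph{error}
\[
e_i(u,v)=|u_i-v_i|-\bigl(|\hat u_i-v_i|+|u_i-\hat v_i|-|\hat u_i-\hat v_i|\bigr).
\]
It vanishes as soon as one of the two predictions is right. More precisely,
\begin{equation}\label{eq:error}
e_i(u,v)=\begin{cases}
4|\hat u_i-\hat v_i|-2&\text{if }\hat u_i\ne u_i\text{ and }\hat v_i\ne v_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
With a formal variable $X$, we put
\[
d_\sigma(u,v)=d(u,v)-\sum_{i\le j}e_i(u,v),\qquad
K_\sigma(u,v)=X^{d_\sigma(u,v)}\prod_{i\in T}\bigl(X^{e_i(u,v)}-1\bigr).
\]
Since $|T|\le\log_2 n$, the Laurent polynomial $K_\sigma(u,v)$ has $O(\log n)$ monomials, with coefficients of absolute value at most $n$. We set $K_\sigma(u,v)=0$ if $\sigma$ is not active or if $(u,v)\notin A_\sigma\times B_\sigma$.

\begin{lemma}[Expansion]\label{le:expansion}
For every state tree, all seeds and all $u,v\in V$,
\[
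X^{d(u,v)}=\sum_{\sigma\text{ leaf}}K_\sigma(u,v).
\]
\end{lemma}
\begin{proof}
At the root, $K_\sigma(u,v)=X^{d(u,v)}$. So it suffices to prove $K_\sigma=K_{\sigma^0}+K_{\sigma^1}$ at each internal node $\sigma$, of depth $j$ say. All three terms vanish unless $\sigma$ is active and $(u,v)\in A_\sigma\times B_\sigma$. In that case $\sigma^0$ is active and has the same survivors as $\sigma$. Let $e$ be the error $e_{j+1}(u,v)$ in $\sigma^0$. Then
\[
K_\sigma(u,v)=X^{e}K_{\sigma^0}(u,v)=K_{\sigma^0}(u,v)+(X^e-1)K_{\sigma^0}(u,v).
\]
If both predictions at $j+1$ are wrong, then $j+1$ is in neither sample. So $\sigma^1$ is active, it has the same predictions as $\sigma^0$, and $u$ and $v$ survive in it. The last term is then $K_{\sigma^1}(u,v)$ by definition. Otherwise $e=0$, and $K_{\sigma^1}(u,v)=0$ as well.
\end{proof}

\subsection{Choosing the sampling probabilities}\label{subsec:potential}

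Lemma~\ref{le:expansion} holds for every tree. We now build one whose leaves are cheap to process. Put $\kappa=1/600$.

\begin{definition}[Potential]
Let $\sigma$ be a state of depth $j$. In the expectations below, $I$ is a random sample for $\sigma$ and $g$ ranges over the groups of $(\sigma,I)$. We define
\[
\Psi_\sigma=\Ex\sum_g|g|^{1+\kappa},\qquad
F_\sigma=n^{0.99}\exp\Bigl(\frac1{100}\sum_{i\in[j]\setminus T}p_i^{50}\Bigr),\qquad
\Phi_\sigma=\pi_\sigma\,\Psi_\sigma^{3/2}\,F_\sigma^{1/2}.
\]
If $j<h$, we also define $D_\sigma=\Ex\sum_g|g|^{\kappa}|g^-|$, where $g^-$ refers to coordinate $j+1$. If moreover $\Psi_\sigma>0$, the \emph{error rate} of $\sigma$ is $\eta_\sigma=D_\sigma/\Psi_\sigma\in[0,\frac12]$.
\end{definition}

The expected number of survivors is at most $\Psi_\sigma$. By Theorem~\ref{th:cells} with $a=50$, the expected number of cells is at most $F_\sigma$. So, conditionally on $\sigma$ being active,
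\begin{equation}\label{eq:meaning}
\Ex|A_\sigma|=\Ex|B_\sigma|\le\Psi_\sigma,\qquad \Ex f(I_\sigma)=\Ex f(I'_\sigma)\le F_\sigma .
\end{equation}
The main cost of an active leaf will be $\Psi_\sigma\min\{\Psi_\sigma,F_\sigma\}$, which explains the form of $\Phi_\sigma$. The potential of the root is
\[
n^{\frac32(1+\kappa)+0.495}=n^{1.9975}.
\]

Because of the exponent $1+\kappa$, splitting the groups makes $\Psi$ decrease. For a suitable sampling probability, this decrease pays both for the growth of $F$ and for the new branch.

\begin{lemma}\label{le:step}
Let $\sigma$ have depth $j<h$ and $\Psi_\sigma>0$. If its children are defined by a probability $p\in(0,1)$ such that
\[
\eta_\sigma\le4p^{49}\le\eta_\sigma+1/h,
\]
then $\Phi_{\sigma^0}+\Phi_{\sigma^1}\le e^{1/h}\,\Phi_\sigma$.
\end{lemma}
\begin{proof}
Write $\eta=\eta_\sigma$. We bound the two children separately.

\textit{The child $\sigma^0$}. The function $x^{1+\kappa}+(1-x)^{1+\kappa}$ is convex, and takes the values $1$ at $x=0$ and $2^{-\kappa}$ at $x=\frac12$. On $[0,\frac12]$ it is therefore at most $1-2(1-2^{-\kappa})x\le1-0.0023x$. Taking $x=|g^-|/|g|$, we see that splitting a group $g$ lowers its contribution $|g|^{1+\kappa}$ by at least $0.0023\,|g|^\kappa|g^-|$. Coordinate $j+1$ is sampled with probability $p$, independently of the earlier ones. Hence
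\[
\Psi_{\sigma^0}\le(1-0.0023\,p\eta)\,\Psi_\sigma .
\]
We also have $\pi_{\sigma^0}=\pi_\sigma$ and $F_{\sigma^0}=e^{p^{50}/100}F_\sigma$, with $p^{50}\le p(\eta+1/h)/4$. Thus
\[
\frac{\Phi_{\sigma^0}}{\Phi_\sigma}
\le\exp\Bigl(-0.00345\,p\eta+\frac{p\eta}{800}+\frac1h\Bigr)
=e^{1/h}e^{-0.0022\,p\eta}
\le e^{1/h}(1-0.0021\,p\eta).
\]

\textit{The child $\sigma^1$}. Each group $g$ is replaced by $g^-$, and $|g^-|^{1+\kappa}\le|g|^\kappa|g^-|$. So $\Psi_{\sigma^1}\le\eta\Psi_\sigma$. Moreover $\pi_{\sigma^1}=(1-p)^2\pi_\sigma$ and $F_{\sigma^1}=F_\sigma$. Since $\sqrt\eta\le2p^{24.5}$,
\[
\frac{\Phi_{\sigma^1}}{\Phi_\sigma}\le(1-p)^2\eta^{3/2}\le2p\eta\,(1-p)^2p^{23.5}.
\]
With $y=\log(1/p)\ge1-p$, we get $(1-p)^2p^{23.5}\le y^2e^{-23.5y}\le\bigl(\frac{2}{23.5\,e}\bigr)^2<0.001$. Hence this ratio is at most $0.002\,p\eta$, and the two ratios add up to at most $e^{1/h}$.
\end{proof}

We cannot compute $\Psi_\sigma$ and $D_\sigma$ exactly, so we estimate them. The estimates use fresh randomness. This makes the tree independent of the seeds, which is needed for~\eqref{eq:meaning}.

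\begin{definition}[The tree $\mathcal T$]\label{def:tree}
Starting from the root, treat each state $\sigma$ as follows. Draw $\lceil c\,h^3n^{0.02+2\kappa}\rceil$ new random samples for $\sigma$, where $c$ is a large constant. Let $\tilde\Psi_\sigma$ and, if the depth is less than $h$, $\tilde D_\sigma$ be the corresponding empirical means.
\begin{itemize}
\item If $\tilde\Psi_\sigma\le F_\sigma$, then $\sigma$ is a \emph{small leaf}.
\item Otherwise, if $\sigma$ has depth $h$, it is a \emph{complete leaf}.
\item Otherwise $\sigma$ is internal, and its children use the probability $p$ given by
\[
4p^{49}=\frac{\tilde D_\sigma}{\tilde\Psi_\sigma}+\frac1{2h}.
\]
\end{itemize}
The tree is \emph{accurate} if every estimate is within $\zeta=n^{0.99}/(6h)$ of the true value.
\end{definition}

Since $0\le\tilde D_\sigma\le\tilde\Psi_\sigma/2$, all probabilities in $\mathcal T$ lie in $[(8h)^{-1/49},1)$. Treating one state takes time $O(h^4n^{1.02+2\kappa})=O(n^{1.27})$. The whole tree may be exponentially large, but the algorithm will construct only its active states.

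\begin{lemma}\label{le:tree}
The tree $\mathcal T$ is accurate with probability at least $3/4$. When it is accurate,
\begin{enumerate}
\item $\displaystyle\sum_{\sigma\text{ small}}\pi_\sigma\Psi_\sigma^2+\sum_{\sigma\text{ complete}}\pi_\sigma\Psi_\sigma F_\sigma=O(n^{1.9975})$;
\item $\displaystyle\sum_{\sigma\text{ complete}}\pi_\sigma=O(n^{0.0175})$ and $\displaystyle\sum_{\sigma\in\mathcal T}\pi_\sigma=O(n^{0.08})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each estimate is the mean of independent variables with values in $[0,n^{1+\kappa}]$. By Hoeffding's inequality~\cite{Ho63}, its error exceeds $\zeta$ with probability at most $2e^{-ch/18}$, conditionally on the estimates at its ancestors. There are fewer than $2^{h+1}$ possible positions in the tree, so the first statement follows from a union bound.

Assume that $\mathcal T$ is accurate. We have $\zeta\le F_\sigma/6$ for every state. So a small leaf satisfies $\Psi_\sigma\le2F_\sigma$, and every other state satisfies $\Psi_\sigma\ge F_\sigma/2$. At an internal state,
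\[
\Bigl|\frac{\tilde D_\sigma}{\tilde\Psi_\sigma}-\eta_\sigma\Bigr|
=\frac{|(\tilde D_\sigma-D_\sigma)-\eta_\sigma(\tilde\Psi_\sigma-\Psi_\sigma)|}{\tilde\Psi_\sigma}
\le\frac{3\zeta/2}{n^{0.99}}=\frac1{4h}.
\]
Hence Lemma~\ref{le:step} applies at every internal state. The depth is at most $h$, so for any set $\mathcal S$ of states, none of which is an ancestor of another,
\begin{equation}\label{eq:antichain}
\sum_{\sigma\in\mathcal S}\Phi_\sigma\le e\,n^{1.9975}.
\end{equation}

A small leaf satisfies $\pi_\sigma\Psi_\sigma^2\le\sqrt2\,\Phi_\sigma$, and a complete leaf satisfies $\pi_\sigma\Psi_\sigma F_\sigma\le\sqrt2\,\Phi_\sigma$. Applying~\eqref{eq:antichain} to the leaves proves item~1.

A state which is not small satisfies $\Phi_\sigma\ge\pi_\sigma F_\sigma^2/3\ge\pi_\sigma n^{1.98}/3$. By~\eqref{eq:antichain}, the values $\pi_\sigma$ of such states add up to $O(n^{0.0175})$ at each depth. Depth $h$ gives the first bound of item~2. For the second, note that a state other than the root is one of the two children of a state which is not small, and that $\pi$ does not increase from parent to child. The total is thus $O(hn^{0.0175})=O(n^{0.08})$.
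\end{proof}

We used real numbers for readability. The proof leaves a margin of $1/(4h)$ in both hypotheses of Lemma~\ref{le:step}, and a constant factor in the comparison with $F_\sigma$. So $O(\log n)$ bits suffice for the estimates, the probabilities and the seeds.

\section{Computation of the eccentricities}\label{sec:algo}

The expansion has negative coefficients, so we cannot take maxima term by term. We solve a counting problem instead. Given integer thresholds $t(u)$, we compute
\[
\nu(u)=\bigl|\{v\in V:d(u,v)+\omega(v)\le t(u)\}\bigr|\qquad\text{for all }u\in V.
\]
For a Laurent polynomial $K$, let $\langle K\rangle_x$ be the sum of its coefficients of degree at most $x$. This is linear in $K$, so Lemma~\ref{le:expansion} gives
\begin{equation}\label{eq:count}
\nu(u)=\sum_{\sigma\text{ active leaf}}\nu_\sigma(u),\qquad\text{where}\quad
\nu_\sigma(u)=\sum_{v\in B_\sigma}\langle K_\sigma(u,v)\rangle_{t(u)-\omega(v)} .
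\end{equation}

\subsection{Processing the leaves}

We build the oracle of Lemma~\ref{le:oracle} with $\rho=\lceil n^{0.00125}\rceil$. In this subsection we fix $\mathcal T$ and a leaf $\sigma$, and all probabilities are conditional on $\sigma$ being active. We first compute the survivors and their predictions, in time $O(nh)$. An \emph{evaluation} is the computation of $d_\sigma(u,v)$ and $K_\sigma(u,v)$ for one pair of $A_\sigma\times B_\sigma$.

\begin{lemma}\label{le:evaluation}
With probability at least $1-n^{-4}$, every evaluation takes time $\tO(\rho)$. In all cases, an evaluation takes time $\tO(\rho+h)$.
\end{lemma}
\begin{proof}
Store the list $M(u)=\{i:\hat u_i\ne u_i\}$ for each $u\in A_\sigma$. By~\eqref{eq:error}, an evaluation needs one distance query and one pass through $M(u)$. It remains to bound $|M(u)|$.

Fix $u\in V$. Call step $i$ of Definition~\ref{def:groups} \emph{bad} if $u$ lies in the set $g^-$ of its current group $g$. Every element of $M(u)$ is a bad step, and whether step $i$ is bad depends only on $I_\sigma\cap[i-1]$. At a bad step, the group of $u$ becomes $g^-$ if $i\in I_\sigma\cup T$. This has conditional probability at least $p_{\min}=(8h)^{-1/49}$. It can happen at most $\log_2n$ times, because $|g^-|\le|g|/2$.

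By a Chernoff bound, there are $O(p_{\min}^{-1}\log n)$ bad steps with probability at least $1-n^{-5}$. Since $0.06/49<0.00125$, we have $p_{\min}^{-1}=O(\rho)$. A union bound over $u$ concludes the proof.
\end{proof}

At a small leaf, we will evaluate all pairs. At a complete leaf, we work by blocks.

\begin{lemma}[Additive blocks]\label{le:block}
Let $\sigma$ be complete. Let $P$ be a nonempty subset of a group of $(\sigma,I_\sigma)$, and $P'$ a nonempty subset of a group of $(\sigma,I'_\sigma)$. Assume that each light coordinate is constant on $P$ or constant on $P'$. Then the sums
\[
\sum_{v\in P'}\langle K_\sigma(u,v)\rangle_{t(u)-\omega(v)},\qquad u\in P,
\]
can all be computed with $O(|P|+|P'|)$ evaluations and $\tO(|P|+|P'|)$ additional time.
\end{lemma}
\begin{proof}
As $\sigma$ has depth $h$,
\[
d_\sigma(u,v)=\sum_{i\le h}\bigl(|\hat u_i-v_i|+|u_i-\hat v_i|-|\hat u_i-\hat v_i|\bigr)+\sum_{i>h}|u_i-v_i| .
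\]
The predictions are constant on $P$ and on $P'$. So, on $P\times P'$, each absolute value above depends only on $u$ or only on $v$. Fix $u^*\in P$ and $v^*\in P'$. Then $d_\sigma(u,v)=\alpha(u)+\beta(v)$, where
\[
\alpha(u)=d_\sigma(u,v^*)-d_\sigma(u^*,v^*),\qquad\beta(v)=d_\sigma(u^*,v).
\]
For $i\in T$ both predictions are wrong, so $e_i$ is constant on $P\times P'$ by~\eqref{eq:error}. Hence $\prod_{i\in T}(X^{e_i}-1)$ is a fixed Laurent polynomial $\sum_kc_kX^k$ with $O(\log n)$ monomials. The sum required for $u$ is
\[
\sum_kc_k\,\bigl|\{v\in P':\beta(v)+\omega(v)\le t(u)-\alpha(u)-k\}\bigr| .
\]
After sorting $P'$ by $\beta(v)+\omega(v)$, each term costs one binary search.
\end{proof}

To meet the condition on the light coordinates, we cut the cells into short walks.

\begin{lemma}\label{le:leaf}
All values $\nu_\sigma(u)$ can be computed in expected time $\tO(\rho\Psi_\sigma^2+nh)$ if $\sigma$ is small, and $\tO(\rho\Psi_\sigma F_\sigma+\rho n^{1.98})$ if $\sigma$ is complete.
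\end{lemma}
\begin{proof}
We make $O(n^2)$ evaluations in any case. So the exceptional event of Lemma~\ref{le:evaluation} adds $O(1)$ to the expected time, and we may charge $\tO(\rho)$ for each evaluation.

\textit{Case 1: $\sigma$ is small}. We evaluate every pair of $A_\sigma\times B_\sigma$. The two sets are independent, so the expected number of pairs is at most $\Psi_\sigma^2$ by~\eqref{eq:meaning}.

\textit{Case 2: $\sigma$ is complete}. Put $s=\lceil n^{0.02}\rceil$. Each $I_\sigma$-cell is connected, by Lemma~\ref{le:facets}. Walk around a spanning tree of each cell, and cut the walk into subwalks with at most $s$ edges. A cell with one vertex gives one subwalk without edges. We get at most $f(I_\sigma)+2n/s$ subwalks, which together use each edge of $G$ at most twice. Assign each vertex of $A_\sigma$ to one subwalk containing it. This partitions $A_\sigma$ into nonempty \emph{pieces}, each of which lies in one group and has at most $s+1$ vertices. Partition $B_\sigma$ in the same way, using the $I'_\sigma$-cells.

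A piece of $A_\sigma$ and a piece of $B_\sigma$ are \emph{in conflict} if their subwalks use a common light class. A class $E_i$ occurs in at most $2|E_i|$ subwalks on each side. So the number of conflicts is at most
\[
\sum_{i>h}4|E_i|^2\le\frac{4m^2}{n^{0.06}}=\tO(n^{1.94}),
\]
and they can be listed within the same time bound. For two pieces in conflict, we evaluate all pairs. This makes $\tO(s^2n^{1.94})=\tO(n^{1.98})$ evaluations in total.

A coordinate which is not constant on a piece changes along its subwalk. So Lemma~\ref{le:block} applies to all other pairs of pieces. The sum of $|P|+|P'|$ over these pairs is at most
\[
|A_\sigma|\,f(I'_\sigma)+|B_\sigma|\,f(I_\sigma)+4n^2/s .
\]
By independence and~\eqref{eq:meaning}, its expectation is at most $2\Psi_\sigma F_\sigma+4n^{1.98}$.
\end{proof}

\subsection{The complete algorithm and its analysis}

Algorithm~\ref{alg:count} puts the previous steps together.

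\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A partial cube $G$, weights $\omega$ and thresholds $t$.}
\KwOut{The value $\nu(u)$ for every vertex $u$.}
Compute the $\Theta$-classes, the heavy coordinates of all vertices and the distance oracle (Lemmas~\ref{le:classes} and~\ref{le:oracle})\;
Draw the seeds $r,r'$, set $\nu\leftarrow0$, and push the state of depth $0$ on a stack\;
\While{the stack is not empty}{
  Pop a state $\sigma$ and treat it as in Definition~\ref{def:tree}\;
  \eIf{$\sigma$ is a leaf}{
    Add $\nu_\sigma$ to $\nu$ (Lemma~\ref{le:leaf})\;
  }{
    Push the active children of $\sigma$\;
  }
}
\Return{$\nu$}\;
\caption{Counting the vertices of weighted balls}\label{alg:count}
\end{algorithm}

\begin{theorem}\label{th:count}
For any partial cube, weights and thresholds, a Las Vegas algorithm computes all values $\nu(u)$ in expected time $\tO(n^{1.99875})$.
\end{theorem}
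\begin{proof}
By~\eqref{eq:count}, the output of Algorithm~\ref{alg:count} is correct whatever the random choices are. The estimates do not use the seeds. So we may imagine that the whole tree $\mathcal T$ is drawn first, and that the algorithm then reveals its active states.

Fix an accurate tree. The first line takes expected time $\tO(n^2/\rho+nh)=\tO(n^{1.99875})$. By Lemma~\ref{le:tree}, the expected number of active states is $O(n^{0.08})$. Their estimates, survivors and predictions therefore cost $\tO(n^{1.35})$ in expectation. By Lemmas~\ref{le:tree} and~\ref{le:leaf}, the remaining expected work at the leaves is
\[
\tO(\rho)\cdot\Bigl(\sum_{\sigma\text{ small}}\pi_\sigma\Psi_\sigma^2+\sum_{\sigma\text{ complete}}\pi_\sigma\bigl(\Psi_\sigma F_\sigma+n^{1.98}\bigr)\Bigr)
=\tO(\rho\,n^{1.9975})=\tO(n^{1.99875}).
\]

We interrupt a run when it exceeds four times the resulting bound, and start again. The tree is accurate with probability at least $3/4$. By Markov's inequality, each run thus finishes with probability at least $9/16$, and the expected number of runs is constant.
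\end{proof}

\mainEcc*
\begin{proof}
Let $W$ be the largest weight. The eccentricity of $u$ lies in $[W,W+n-1]$, and it is the smallest threshold $t(u)$ for which $\nu(u)=n$. We run one binary search for each vertex, all of them simultaneously. This needs $O(\log n)$ calls to Theorem~\ref{th:count}, so the expected time is $\tO(n^{1.99875})=O(n^{1.999})$.
\end{proof}

The \textsc{Weighted Center} problem, raised for median graphs in~\cite{BeDuHa24}, reduces to additive weights by another binary search.

\begin{corollary}\label{co:center}
In a partial cube with weights in $\{0,\ldots,W\}$, a vertex $u$ minimizing $\max_v\omega(v)d(u,v)$ can be found in expected time $O(n^{1.999}\log(W+2))$.
\end{corollary}
\begin{proof}
For an integer $R\ge0$, put $\omega'(v)=n-\min\{n,\lfloor R/\omega(v)\rfloor\}$ if $\omega(v)>0$, and $\omega'(v)=0$ otherwise. Then $\max_v\omega(v)d(u,v)\le R$ if and only if the eccentricity of $u$ for $\omega'$ is at most $n$. We search for the least feasible $R$ in $[0,nW]$. Each test takes expected time $\tO(n^{1.99875})$.
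\end{proof}

\section{Preprocessing the $\Theta$-classes}\label{sec:classes}

It remains to prove Lemma~\ref{le:classes}. We cut the graph into convex slices, treat them recursively, and glue them back one at a time.

A \emph{representation} of a partial cube consists of the class of every edge, one edge of every class, and, for every vertex, the set of classes separating it from a fixed base vertex. Each set is stored as a binary trie of depth $O(\log n)$ over the class identifiers. Trie nodes are never modified, and a dictionary ensures that equal subtries are stored only once. A membership test then takes time $O(\log n)$, and creating a copy of a set with one element added or removed takes time $\tO(1)$. The $d(x,y)$ classes separating $x$ from $y$ can be listed in time $\tO(1+d(x,y))$, by descending in both tries and skipping equal subtries.

\subsection{Gluing two halfspaces}

\begin{lemma}\label{le:glue}
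Let $S$ and $R$ be the halfspaces of a class of a partial cube $H$. Given the edges of this class and representations of $H[S]$ and $H[R]$, one can extend the latter to a representation of $H$ in time $\tO(|S|)$.
\end{lemma}
\begin{proof}
The given edges form a matching $x_1y_1,\ldots,x_by_b$, with $x_l\in S$ and $y_l\in R$. Number them following a depth-first traversal of a spanning tree of $H[S]$. Then
\[
\sum_{l<b}d(y_l,y_{l+1})=\sum_{l<b}d(x_l,x_{l+1})\le2|S| .
\]
The \emph{profile} of any other class of $H$ is the set of indices $l<b$ such that it separates $x_l$ from $x_{l+1}$, or equivalently $y_l$ from $y_{l+1}$. By the bound above, the nonempty profiles of the classes of $H[S]$ and of $H[R]$ can be listed and sorted in time $\tO(|S|)$. We have to decide which classes of the two sides are restrictions of the same class of $H$.

We use the following observation. If a vertex of $S$ and a vertex of $R$ agree on some coordinates, then some $x_l$ has the same values on these coordinates. Indeed, a shortest path between the two vertices keeps these values and uses an edge $x_ly_l$.

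\textit{Claim 1: a class has edges in both $H[S]$ and $H[R]$ if and only if its profile is nonempty}. If it has edges on both sides, each value of its coordinate occurs on both sides. By the observation, both values occur among the $x_l$. Conversely, if the profile is nonempty, the coordinate is constant on neither side, and both sides are connected.

Now let $i\ne k$ be two classes with the same nonempty profile. Say that $i$ \emph{precedes} $k$ on a side if some vertex of this side is separated from $x_1$ by $i$ but not by $k$.

\textit{Claim 2: precedence is a total order on the classes with a given nonempty profile, and the orders of the two sides are opposite}. Normalize coordinates $i$ and $k$ so that $x_1$ has the values $00$. Every $x_l$ and $y_l$ has the values $00$ or $11$, and both cases occur. By connectivity, each side contains a vertex with the values $10$ or $01$. By the observation, neither $10$ nor $01$ occurs on both sides. So one side contains only $10$, and the other only $01$. On each side, the sets of vertices separated from $x_1$ by these classes are therefore strictly nested, and the inclusions are reversed between the sides. This proves the claim.

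To compare $i$ and $k$ on a side, look at the stored edge of class $i$ on this side. It joins $00$ to $10$ if $i$ precedes $k$, and $01$ to $11$ otherwise. So it suffices to test whether $k$ separates this edge from $x_1$ (in $S$) or from $y_1$ (in $R$).

We sort the classes of each nonempty profile on both sides, and match them in opposite orders. The other classes of $H[S]$, and the given class, receive new identifiers. Finally, we relabel the $\tO(|S|)$ edges of $H[S]$. We create the set of $x_1$ from that of $y_1$, and the sets of the other vertices of $S$ along the spanning tree.
\end{proof}

\subsection{Cutting into slices}

\leClasses*
\begin{proof}
We compute a representation recursively, the case of one vertex being trivial.

Draw $k=\lceil18\log(2n)\rceil$ independent uniform vertices and run a BFS from each. Let $v_0$ be a vertex minimizing the sum of the distances to them. Let $v_1,\ldots,v_\delta$ be its neighbors, and let $H_i$ be the halfspace of the vertices closer to $v_i$ than to $v_0$. Moving from $v_0$ to $v_i$ does not decrease the sum, so $H_i$ contains at most half of the drawn vertices. By Hoeffding's inequality, a fixed halfspace with more than $2n/3$ vertices has this property with probability at most $e^{-k/18}$. There are fewer than $n$ such halfspaces. Hence, with probability at least $1/2$, every $H_i$ has at most $2n/3$ vertices.

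Each vertex $x\ne v_0$ lies in some $H_i$; let $\lambda(x)$ be the largest such index $i$. We have $x\in H_i$ exactly when some shortest path from $v_0$ to $x$ starts with $v_0v_i$. So one BFS from $v_0$ computes $\lambda$: we have $\lambda(v_i)=i$, and every further vertex takes the maximum over its neighbors closer to $v_0$. Define the \emph{slices} $S_i=\lambda^{-1}(i)$. We repeat the random choice until all slices have at most $2n/3$ vertices, which takes expected time $\tO(n)$.

For $0\le i\le\delta$, put
\[
R_i=\{v_0\}\cup S_1\cup\cdots\cup S_i=V\setminus(H_{i+1}\cup\cdots\cup H_\delta).
\]
This set is an intersection of halfspaces, so it is convex. For $i\ge1$, the sets $S_i=R_i\cap H_i$ and $R_{i-1}$ are the two halfspaces of the class of $v_0v_i$ in $G[R_i]$. The edges between them are found for all $i$ by one scan of $E$.

We compute a representation of each $G[S_i]$ recursively. Then we apply Lemma~\ref{le:glue} for $i=1,\ldots,\delta$, in total time $\tO(n)$, and obtain a representation of $G[R_\delta]=G$. The slices are disjoint and the recursion has depth $O(\log n)$, so the expected time is $\tO(n)$. Taking the base vertex as the zero vector, each coordinate of a vertex is given by one membership test.
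\end{proof}

\end{document}
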